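\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\co}{\colon\thinspace}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Finite subdivision rules from maximally branched graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite subdivision rule, Thurston map, B\"ottcher expanding
map, invariant graph}

\begin{abstract} We give a short proof of a theorem of Floyd, Parry and
Pilgrim.  If a Thurston map has no Levy cycle and is not doubly covered
by a torus endomorphism, or if it is doubly covered by an expanding one,
then all of its large iterates are isotopic to subdivision maps of
finite subdivision rules.  We consider a class of graphs which lie in
the Julia set apart from finitely many rays, and we show that a member
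with the most vertices is invariant up to isotopy under every large
iterate.  In particular, one subdivision complex serves for all large
iterates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper returns to a problem treated by Floyd, Parry and Pilgrim in
\cite{fpp}, that of realizing the iterates of a Thurston map $f$ by
finite subdivision rules.  To realize $f^n$ up to isotopy, one needs a
connected graph $G$ through the postcritical set which can be isotoped,
rel that set, into $f^{-n}(G)$.  The main theorem of \cite{fpp} provides
such a graph for every large $n$ whenever $f$ is isotopic to a
B\"ottcher expanding map.  By work of Bartholdi and Dudko \cite{bd},
this includes every map without Levy cycles which is not doubly covered
by a torus endomorphism.

Our result, Theorem~\ref{thm:main}, is that theorem with a new proof.
The difficulty lies in the Fatou components, which do not shrink under
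pullback and which may touch in complicated ways.  In \cite{fpp} it is
met by designing $G$ with care.  The connecting arcs of $G$ obey ten
conditions, three finiteness lemmas control the boundaries of the
immediate basins, and for each $n$ the graph is refined by a grid of
rays and equipotentials.  We replace all of this by an extremal choice.
We keep $G$ in the Julia set, except for one ray to each postcritical
point in the Fatou set.  For large $n$ the preimage $f^{-n}(G)$ then
contains another graph of the same kind, which is a copy of $G$ except
that some vertices may have split into several.  If $G$ has as many
vertices as possible, then none can split.

The argument never asks how Fatou components touch or how many rays land
at a point.  Its dynamical input is that of \cite{fpp}, namely the
theorem of Bartholdi and Dudko and the basic properties of B\"ottcher
expanding maps.  It also yields a little more: the subdivision complex
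does not depend on $n$, and it has one tile for each postcritical point
in the Fatou set, or a single tile if there is no such point.

We end the introduction with earlier work and the ideas taken from it.
Finite subdivision rules are due to Cannon, Floyd and Parry \cite{fsr}.
Large iterates of postcritically finite rational maps without periodic
critical points were realized in \cite{cfp} and by Bonk and Meyer
\cite{bm}, who treat all expanding Thurston maps.  The method of
following a curve along the edges of small tiles comes from these two
works.  Hlushchanka \cite{h} found invariant trees in the expanding
case, and Gao, Ha\"{\i}ssinsky, Meyer and Zeng \cite{ghmz} found
invariant curves for rational maps with carpet Julia sets.  Cui, Gao and
Zeng obtained invariant graphs for large iterates of all postcritically
finite rational maps \cite{cgz1}.  In \cite{cgz2}, by means of a
decomposition theory, they placed such graphs in the Julia set so as to
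separate the postcritical points in the Fatou set, and they observed
that rays can then be added.  Our graphs have this same shape.  The
results of \cite{cgz1,cgz2} are confined to rational maps, but they give
exact invariance, which neither \cite{fpp} nor this paper does.  Passing
from a tree to a subtree of its preimage is the basic step in \cite{st}
and \cite{blmw}, and our way of finding one graph inside another is the
usual description of a graph minor by branch sets.  We have not seen the
maximality argument elsewhere.

\section{Realizing large iterates}\label{sec:realize}

In this section we prove Theorem~\ref{thm:main}.  We first recall the
results to be quoted, and then we introduce our class of graphs and
prove that it is nonempty and that its members have fine preimages.

Throughout, $f\co S^2\to S^2$ is a Thurston map with postcritical set
$P$, and $P^\infty\subseteq P$ is the union of the cycles which contain
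a critical point.  We have $|P|\ge 2$.  If $|P|=2$, then $f$ is
equivalent to $z\mapsto z^{\pm d}$, and so $P=P^\infty$.  Distances are
spherical, and $\bbD$ is the open unit disk.

Following \cite{fsr}, a Thurston map $g$ is the \emph{subdivision map of
a finite subdivision rule} if $S^2$ has a finite cell structure $S$ with
two properties.  First, every 2-cell is modeled on a polygon with at
least three sides, whose characteristic map takes open cells
homeomorphically to open cells.  Second, $g$ maps every open cell of
some subdivision of $S$ homeomorphically onto an open cell of $S$.  One
calls $S$ the \emph{subdivision complex}.

\subsection*{Expansion}
The map $f$ is \emph{B\"ottcher expanding} if $S^2\setminus P^\infty$
carries a complete length metric in which lifting by $f$ strictly
shortens nonconstant rectifiable paths, and if the first return map at
each point of $P^\infty$ is locally conjugate to a power map.

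\begin{thm}[Bartholdi--Dudko {\cite[Theorem A]{bd}}]\label{thm:bd}
A Thurston map which has no Levy cycle and is not doubly covered by a
torus endomorphism is isotopic rel $P$ to a B\"ottcher expanding map.
\end{thm}

If instead $f$ is doubly covered by a torus endomorphism, then it is
isotopic to a quotient of an affine map $x\mapsto Ax+b$ of $\bbR^2$.
When both eigenvalues of $A$ have modulus greater than 1, the matrix $A$
expands a suitable Euclidean norm, and the quotient map is B\"ottcher
expanding with $P^\infty=\emptyset$.  Isotopic maps have isotopic
iterates, so from now on we assume that $f$ is B\"ottcher expanding.

\subsection*{The Fatou set and the Julia set}
The \emph{Fatou set} $F$ is the open set of points attracted to the
cycles in $P^\infty$, and the \emph{Julia set} $J$ is its complement.
Both are completely invariant.  Call an open set $W$ \emph{shrinking} if
the largest diameter of a component of $f^{-n}(W)$ tends to 0 as
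$n\to\infty$.  We use two standard facts.  They come from
\cite[\S4]{bd}, and summaries appear in \cite[\S\S2.2--2.3]{dhs} and
among the preliminaries of \cite{fpp}.
\begin{enumerate}
\item[(E1)] Every point of $J$ has a shrinking neighborhood.
\item[(E2)] For each component $U$ of $F$ there is a continuous map
$\psi_U\co\overline{\bbD}\to\overline U$ which takes $\bbD$
homeomorphically onto $U$, such that $f(\psi_U(z))=\psi_{f(U)}(z^k)$,
where $k=\deg(f|_U)$.
\end{enumerate}
The map $\psi_U$ sends the unit circle into $J$.  The point $\psi_U(0)$
is the \emph{center} of $U$.  The image of a closed radius is a
\emph{ray}, and it \emph{lands} at its endpoint in $J$.  Some iterate
takes $U$ to a component centered in $P^\infty$.  Hence
$\deg(f^n|_U)\to\infty$, and the center is the only point of $U$ with a
finite orbit.  We set
\[ Q=P\cap F\qquad\text{and}\qquad m=\max\{1,|Q|\}. \]
Thus $Q$ consists of the postcritical points which eventually map into
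$P^\infty$.  Each $p\in Q$ is the center of a Fatou component $F_p$,
whose parametrization we denote by $\psi_p$.

The next two lemmas are familiar consequences of (E1) and (E2).  We
include their proofs for completeness.

\begin{lemma}\label{lemma:shrink} Let $C\subseteq\bbR^2$ be compact and
convex, and let $\chi\co C\to S^2\setminus P^\infty$ be continuous.  Then
the diameter of $\wt\chi(C)$ tends to 0 as $n\to\infty$, uniformly over
all continuous maps $\wt\chi$ with $f^n\circ\wt\chi=\chi$.
\end{lemma}
\begin{proof} Let $x\notin P^\infty$.  Orbits in $F$ approach $P^\infty$
locally uniformly, so the sets $f^{-j}(x)$ accumulate only on $J$.  By
(E1), for some $j$ every point of $f^{-j}(x)$ lies in a shrinking set.
Hence $x$ has a shrinking neighborhood too.

So finitely many shrinking sets cover $\chi(C)$.  By the Lebesgue number
lemma there is an integer $k$ such that every segment in $C$ can be cut
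into $k$ pieces, each mapped by $\chi$ into one of these sets.  The
diameter of $\wt\chi(C)$ is therefore at most $k$ times the largest
diameter of a component of their preimages under $f^n$.
\end{proof}

\begin{lemma}\label{lemma:path} The Julia set is path connected.
\end{lemma}
\begin{proof} Only finitely many Fatou components $U'$ miss $P$ while
$f(U')$ meets $P$.  Every Fatou component $U$ which misses $P$ is mapped
onto such a $U'$ by some $f^n$ with $n\ge 0$, and each $n$ accounts for
finitely many $U$.  Since $U'$ contains no critical value,
$f^n\circ\psi_U=\psi_{U'}$.  By Lemma~\ref{lemma:shrink}, for every
$\epsilon>0$ only finitely many Fatou components have diameter greater
than $\epsilon$.

Let $Z$ be the countable set of centers.  Define $r\co S^2\setminus Z\to
J$ to be the identity on $J$ and by $r(\psi_U(z))=\psi_U(z/|z|)$ on each
$U$.  Projecting in only finitely many components gives a continuous map
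into $S^2$, and $r$ is a uniform limit of such maps.  So $J$ is a
continuous image of the path connected set $S^2\setminus Z$.
\end{proof}

\subsection*{Frames}
By a \emph{graph} we mean a finite connected graph embedded in $S^2$,
possibly a single point.  Its \emph{faces} are the components of its
complement, and they are open disks.  A \emph{leaf} is a point of
valence 1, and a \emph{branch point} is a point of valence at least 3.
A \emph{node} of a graph containing $P$ is a point of $P$ or a branch
point.  Recall that a graph which misses two points $p$ and $q$
separates them if and only if it carries a loop which is essential in
$S^2\setminus\{p,q\}$.

A \emph{frame} is a graph of the form
\[ G=\Gamma\cup\bigcup_{p\in Q}R_p, \]
where $\Gamma$ is a graph in $J$ and $R_p$ is a ray of $F_p$ landing on
$\Gamma$, such that
\begin{enumerate}
\item[(a)] $G$ contains $P$, and every leaf of $G$ is in $P$;
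\item[(b)] $G$ has exactly $m$ faces;
\item[(c)] $\Gamma$ separates every two points of $Q$.
\end{enumerate}
If $Q=\emptyset$, then a frame is a tree.  Otherwise each face of
$\Gamma$ contains exactly one point $p\in Q$, and slitting it along
$R_p$ gives a face of $G$.

The third lemma allows us to make our extremal choice.

\begin{lemma}\label{lemma:exist} Frames exist, and no frame has more than
$2|P|+2m-4$ nodes.
\end{lemma}
\begin{proof} Choose a ray $R_p$ of $F_p$ for each $p\in Q$.  By
Lemma~\ref{lemma:path}, any two points of $J$ are joined by an arc in
$J$.  Adding arcs one at a time, each stopped at its first contact with
the earlier ones, we get a tree in $J$ which contains $P\cap J$ and the
landing points of the rays.  Let $\Gamma$ be a minimal such tree.

Suppose that distinct points $p,q\in Q$ lie in one face of $\Gamma$.  We
enlarge $\Gamma$ so as to separate them.  Let $\pi$ be the connected
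double cover of $S^2\setminus\{p,q\}$.  Then $\pi^{-1}(\Gamma)$ consists
of two disjoint copies of $\Gamma$.  On the other hand, $\pi^{-1}(J)$ is
path connected, because the loop $\psi_p|_{\partial\bbD}$ in $J$
generates the fundamental group of $S^2\setminus\{p,q\}$.  So there is
an arc $\wt\alpha\co[0,1]\to\pi^{-1}(J)$ which joins the two copies and
meets them only at its ends.

Let $\alpha=\pi\circ\wt\alpha$.  Since $\alpha$ is locally injective and
$\alpha(1)\in\Gamma$, there is a least $t>0$ with
$\alpha(t)\in\Gamma\cup\alpha([0,t))$.  Then
$\Gamma^+=\Gamma\cup\alpha([0,t])$ is a graph in $J$ with one more face
than $\Gamma$ and no new leaf.  If $t=1$, then $\wt\alpha$ joins the two
copies of $\Gamma$.  If $t<1$, then a subarc of $\wt\alpha|_{[0,t]}$
joins the two points of a fiber of $\pi$.  In both cases $\Gamma^+$
carries a loop which does not lift to a loop, so $\Gamma^+$ separates
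$p$ from $q$.

We replace $\Gamma$ by $\Gamma^+$ and repeat.  Each step divides one
face into two faces which both meet $Q$.  After $m-1$ steps there are
$m$ faces and (c) holds.  Attaching the rays now gives a frame.

Finally, take the $\nu$ nodes of a frame as its vertices.  By Euler's
formula there are $\nu+m-2$ edges.  Summing valences gives
$2(\nu+m-2)\ge|P|+3(\nu-|P|)$, which is the stated bound.
\end{proof}

The fourth lemma says that the preimage of a frame under a large iterate
follows every connected subset of $J$ closely, and does so without
leaving $J$.

\begin{lemma}\label{lemma:follow} Let $G=\Gamma\cup\bigcup R_p$ be a
frame, and let $\epsilon>0$.  For every sufficiently large $n$ one can
assign to each nonempty connected set $X\subseteq J$ a connected graph
$\wh X\subseteq f^{-n}(\Gamma)$, and to each $p\in Q$ a ray $\wh
R_p\subseteq f^{-n}(G)$ of $F_p$, so that the following hold.
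\begin{enumerate}
\item $\wh X$ and $\wh R_p$ lie in the $\epsilon$-neighborhoods of $X$
and $R_p$, respectively.
\item $X\cap P\subseteq\wh X$, and if $X$ meets $Y$, then $\wh X$ meets
$\wh Y$.
\item If $R_p$ lands in $X$, then $\wh R_p$ lands in $\wh X$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\Gamma_n=f^{-n}(\Gamma)=f^{-n}(G)\cap J$.  A
\emph{tile} is the closure of a component of $S^2\setminus f^{-n}(G)$,
and the \emph{rim} of a tile $t$ is $t\cap\Gamma_n$.  We claim that every
rim is a nonempty connected graph, and that for large $n$ every set
$t\cap J$ has diameter less than $\epsilon$.

Let $\chi\co\overline{\bbD}\to S^2$ be a characteristic map of a face of
$G$.  If $Q=\emptyset$, then $\chi^{-1}(\Gamma)$ is the unit circle.
Otherwise the boundary walk of the face runs out and back along exactly
one ray $R_p$.  Then $\chi^{-1}(\Gamma)$ is the circle minus one open
arc, and $\chi^{-1}(Q)$ is a single point of the circle.  This is an
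extreme point of $\overline{\bbD}$ which is not in the compact set
$\chi^{-1}(J)$.  So in both cases the convex hull $C$ of $\chi^{-1}(J)$
is mapped by $\chi$ into $S^2\setminus P^\infty$.

The faces of $G$ contain no critical values of $f^n$.  Hence every tile
is of the form $t=\wt\chi(\overline{\bbD})$, where
$f^n\circ\wt\chi=\chi$ for one of these $m$ maps $\chi$.  Its rim is
$\wt\chi(\chi^{-1}(\Gamma))$, which is connected.  Moreover $t\cap
J=\wt\chi(\chi^{-1}(J))\subseteq\wt\chi(C)$, so the claim follows from
Lemma~\ref{lemma:shrink}.

Let $\wh X$ be the union of the rims of the tiles which meet $X$.  It
lies in the $\epsilon$-neighborhood of $X$, and statement 2 holds because
$P\cap J\subseteq\Gamma_n$.  The tiles which meet $X$ form a finite closed
cover of the connected set $X$.  So any two of them are joined by a chain
of tiles in which consecutive ones are distinct and share a point of $X$.
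Such a point lies in $f^{-n}(G)\cap J$, hence in both rims.  Therefore
$\wh X$ is connected.

Now let $p\in Q$.  By (E2), the graph $f^{-n}(G)$ meets $F_p$ along
$\deg(f^n|_{F_p})$ rays with equally spaced angles.  The ray $R_p$ lies
in the $\psi_p$-image of a closed sector between two consecutive ones.
Let $\wh R_p$ be one of these two.  The angle of the sector tends to 0
as $n\to\infty$, so statement 1 follows from the uniform continuity of
$\psi_p$.  The image of the open sector is connected and misses
$f^{-n}(G)$, so $R_p$ and $\wh R_p$ lie in a common tile.  The rim of
this tile contains the landing point of $\wh R_p$, which gives
statement 3.
\end{proof}

We also need a standard fact of surface topology.  It combines the
uniqueness up to isotopy of an arc joining two points of a disk with the
simultaneous isotopy of a system of arcs with disjoint interiors.  See
\cite[Theorems A.5 and A.6]{buser}, and compare \cite[\S11.2]{bm} and
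\cite[\S2.3]{fm}.

\begin{lemma}\label{lemma:isotopy} Let two graphs in $S^2$ have the same
vertex set $V$ and no loops or multiple edges.  Suppose that their edges
correspond bijectively, and that corresponding edges have the same
endpoints and lie in a common open disk containing no other vertex.
Then a homeomorphism of $S^2$ isotopic to the identity rel $V$ takes one
graph onto the other.
\end{lemma}

\subsection*{Proof of the main theorem}

\begin{thm}\label{thm:main} Let $f$ be a Thurston map.  Assume either
that $f$ is not doubly covered by a torus endomorphism and has no Levy
cycle, or that $f$ is doubly covered by a torus endomorphism whose
associated affine map has both eigenvalues of modulus greater than 1.
Then for every sufficiently large $n$ the map $f^n$ is isotopic rel $P$
to the subdivision map of a finite subdivision rule.  The subdivision
complex can be chosen independently of $n$, with exactly $m$ two-cells.
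\end{thm}

Here is the plan.  We choose a frame $G$ with the most nodes, then a
number $\epsilon$ depending only on $G$, and then any $n$ large enough
for Lemma~\ref{lemma:follow}.  Inside $f^{-n}(G)$ we build a graph $G'$
with a small tree for each vertex of $G$ and an arc for each edge.
Because $J$ is backward invariant, $G'$ is again a frame.  Maximality
prevents the trees from containing extra nodes, and so $G'$ carries an
isotopic copy of $G$.

\begin{proof} As explained after Theorem~\ref{thm:bd}, we may assume that
$f$ is B\"ottcher expanding.  Using Lemma~\ref{lemma:exist}, fix a frame
$G=\Gamma\cup\bigcup R_p$ with the largest possible number of nodes.

Choose a finite vertex set $V$ for $G$, containing all nodes and landing
points, so that each ray is an edge and there are no loops or multiple
edges.  For each edge $e$ choose an open disk $D_e\supseteq e$ whose
closure contains no vertex except the ends of $e$.  Choose pairwise
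disjoint open disks $B_v\ni v$, for $v\in V$, so small that
$B_v\subseteq D_e$ if $v\in e$ and $B_v\cap D_e=\emptyset$ otherwise.

Cut each edge of $\Gamma$ at two points near its ends.  This expresses
$\Gamma$ as a union of closed stars $X_v\subseteq B_v$, one for each
vertex $v$ of $\Gamma$, and closed arcs $X_e$, one in the middle of each
edge $e$ of $\Gamma$.  Two of these pieces meet only when they are $X_v$
and $X_e$ with $v\in e$.  Choose $\epsilon>0$ so that disjoint pieces
have disjoint $\epsilon$-neighborhoods, the $\epsilon$-neighborhood of
each $X_v$ lies in $B_v$, and that of each edge $e$ of $G$ lies in
$D_e$.  Let $n$ be any integer large enough for
Lemma~\ref{lemma:follow}.

We now build $G'$.  If $e$ is an edge of $\Gamma$ with ends $v$ and $w$,
then the connected graph $\wh X_e$ meets the disjoint graphs $\wh X_v$
and $\wh X_w$.  Let $\alpha_e$ be an arc in $\wh X_e$ which joins them
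and meets them only at its ends.  If $e=R_p$, let $\alpha_e=\wh R_p$.
For $p\in Q$ let $T_p=\{p\}$.  For a vertex $v$ of $\Gamma$, each arc
$\alpha_e$ with $v\in e$ has one end in $\wh X_v$.  Let $T_v$ be a
minimal tree in $\wh X_v$ which contains these ends, and which also
contains $v$ if $v\in P$.  Set
\[ G'=\bigcup_{v}T_v\cup\bigcup_{e}\alpha_e\subseteq f^{-n}(G). \]
The trees are pairwise disjoint, and the interiors of the arcs miss the
trees and one another.  So collapsing each $T_v$ to a point turns $G'$
into a graph isomorphic to $G$.

If $v$ is a node of $G$, then $T_v$ contains a node $v'$ of $G'$.
Indeed, if $v\in P$, we take $v'=v$.  Otherwise at least three arcs are
attached to $T_v$, which forces a branch point of $G'$ in $T_v$.  For
the remaining vertices $v$, let $v'$ be any point of $T_v$.  For an edge
$e$ with ends $v$ and $w$, let $e'$ be the arc from $v'$ to $w'$ in the
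tree $T_v\cup\alpha_e\cup T_w$.  Then
\[ v'\in B_v\qquad\text{and}\qquad e'\subseteq D_e. \]
Let $\phi\co G\to G'$ take each $v$ to $v'$ and each $e$
homeomorphically to $e'$.

We check that $G'$ is a frame.  It is the union of the graph
$\Gamma'=G'\cap J$ and the rays $\wh R_p$, and it contains $P$.  By the
minimality of the trees, a leaf of $G'$ outside $P$ would have to be a
one-point tree $T_v$ with a single arc attached.  But then $v$ is a leaf
of $G$, so $v\in P$ and $T_v=\{v\}$.  This gives (a).  Condition (b)
holds because $G'$ and $G$ have the same Euler characteristic.  For (c),
note that the disks $B_v$ and $D_e$ belonging to the vertices and edges
of $\Gamma$ miss $Q$.  Moving each vertex within $B_v$ and each edge
within $D_e$, we see that $\phi|_\Gamma\co\Gamma\to\Gamma'$ is homotopic
in $S^2\setminus Q$ to the inclusion of $\Gamma$.  So for distinct
$p,q\in Q$, the graph $\Gamma'$, like $\Gamma$, carries a loop which is
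essential in $S^2\setminus\{p,q\}$.

By the choice of $G$, the frame $G'$ has no more nodes than $G$.  So all
of its nodes are among the points $v'$.  It follows that $\phi$ is an
embedding.  For otherwise two arcs $e_1'$ and $e_2'$ issuing from some
$v'$ would share an initial segment in $T_v$, and they would part at a
branch point of $G'$ in $T_v\setminus\{v'\}$.

Choose an isotopy rel $P$, supported in the disks $B_v$, which moves each
$v'$ to $v$.  It preserves every $D_e$, so Lemma~\ref{lemma:isotopy}
applies to $G$ and the image of $\phi(G)$.  We obtain a homeomorphism $h$
of $S^2$, isotopic to the identity rel $P$, with
\[ h(G)=\phi(G)\subseteq f^{-n}(G). \]
The map $g=f^n\circ h$ is isotopic to $f^n$ rel $P$, and
$g(G)\subseteq G$.

It remains to see that $g$ is a subdivision map.  Let $S$ be the cell
structure on $S^2$ whose 1-skeleton is $G$ and whose vertices are the
nodes of $G$.  It has $m$ two-cells and does not depend on $n$.  The
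boundary walk of every face runs out and back along an edge ending at a
leaf, so it has at least three sides unless $G$ is a single edge.  That
exception would give $|P|=2$ and $m=1$, whereas $|P|=2$ implies $m=2$.

The critical values of $g$ lie in $P$.  So $S$ pulls back to a cell
structure $g^{-1}(S)$ whose open cells are mapped homeomorphically onto
open cells of $S$.  Also, $g$ takes nodes to nodes.  Indeed,
$g(P)\subseteq P$, and if $v$ is a branch point of $G$ with $g(v)\notin
P$, then $g$ is injective near $v$, so $g(v)$ is a branch point.  Thus the
0-skeleton and 1-skeleton of $g^{-1}(S)$ contain those of $S$.  Hence
$g^{-1}(S)$ subdivides $S$, and $g$ is the subdivision map of a finite
subdivision rule with subdivision complex $S$.
\end{proof}

\end{document}
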